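\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ccL}{\mathscr L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Thermodynamic limit by subadditivity]{A subadditive proof of the thermodynamic limit for disordered quantum Coulomb systems}
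\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blanc and Lewin on the thermodynamic limit of quantum electrons in a stationary ergodic distribution of point nuclei. The free energy is compared with an exactly subadditive quantity, in which the mean electric field is not allowed to leave the sample. Both sides of the comparison are obtained from product trial states. The argument also yields the almost-sure convergence conjectured by Blanc and Lewin.
\end{abstract}

\maketitle

\section{Introduction}

Thermodynamics takes for granted that the free energy $\cF(D)$ of a large sample $D$ is proportional to its volume,
\begin{equation}\label{eq:intro}
\lim_{|D|\to\infty}\frac{\cF(D)}{|D|}=f.
\end{equation}
For short-range forces, Ruelle~\cite{Ruelle} and Fisher~\cite{Fisher} derived this from subadditivity: states of distant regions can be put side by side at almost no cost. With Coulomb forces distant regions may interact strongly, and screening has to enter the proof.

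The lower bound $\cF(D)\geq -C|D|$ for Coulomb systems is due to Dyson and Lenard~\cite{DL}, with a simpler proof by Lieb and Thirring~\cite{LT}. Lieb and Lebowitz~\cite{LL} obtained~\eqref{eq:intro} for rotation-invariant systems, where neutral balls do not interact. Fefferman~\cite{Fefferman} treated crystals, which lack this symmetry. Later Hainzl, Lewin and Solovej~\cite{HLS1,HLS2} built a general theory on the Graf--Schenker inequality~\cite{GS}, localization in Fock space and the strong subadditivity of the entropy.

For random media, Veniaminov~\cite{Ven} handled short-range interactions by subadditivity. The Coulomb case was settled by Blanc and Lewin~\cite{BL}, who adapted the theory of~\cite{HLS1,HLS2} to stationary ergodic nuclei. They proved~\eqref{eq:intro} in $L^q$ with respect to the disorder, and conjectured that it holds almost surely.

Here we prove their theorem, together with the conjecture, by returning to subadditivity. Two independent quantum systems in disjoint regions interact only through their \emph{mean} charge densities. If the mean electric field of each system is confined to its own region, the free energy therefore becomes subadditive. It remains to see that this constraint is cheap. We surround the sample by a fictitious grounded conductor, which removes the outer field and lowers the energy. We then imitate the induced charge by slightly ionizing the atoms of a surrounding layer.

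Several ingredients are borrowed. Penrose and Smith~\cite{PS} studied the thermodynamic limit of classical Coulomb systems with a prescribed normal field at the boundary, and this is the closest precedent for our auxiliary free energy. Comparing such a Neumann energy with the true one, by changing the system near the boundary, is the screening method of~\cite{ACO,SS,AS} for classical models. The smearing of point charges is Onsager's~\cite{Onsager}. Product states and the embedding of a domain in a larger standard one are used as in~\cite{Fisher,LL}. Boundary layers of electrons appear in~\cite{Fefferman,HLS2}, and our states with electrons in small balls are a variant of those in~\cite{HLS2,BL}. The simplification comes from imposing the boundary condition on the mean charge alone. Screening is then a linear problem, solved by one orthogonal projection, and no quantum state ever has to be localized.

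Apart from textbook analysis, the theorem of~\cite{BL} is derived below from the Lieb--Thirring and Lieb--Oxford inequalities and the mean ergodic theorem. The almost-sure statement uses in addition the ergodic theorem of Akcoglu and Krengel~\cite{AK}. No result of~\cite{BL,GS,HLS1,HLS2} is needed. The model and the theorem are stated in Section~\ref{sec:main}, and the proof occupies Section~\ref{sec:proof}.

\section{Main result}\label{sec:main}

\subsection{The random nuclei}
The setting is that of~\cite{BL}. Let $\ccL$ be a discrete subgroup of $\R^3$ with a bounded fundamental domain $W$. It acts on a probability space $(\Omega,\mathscr T,\bP)$, which we may take complete, by measure-preserving maps $\tau_k$. The action is ergodic: invariant events have probability $0$ or $1$. The nuclei form a random set
\[
\cK(\omega)=\{(R_j(\omega),z_j(\omega)),\ j\in\N\}\subset\R^3\times[\underline Z,\overline Z],\qquad 0<\underline Z<\overline Z<\infty,
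\]
whose positions $R_j$ are distinct and locally finite. It is stationary, that is, $\cK(\tau_k\omega)=\cK(\omega)-k$ for $k\in\ccL$.

We label a nucleus by its position $R$. Its charge is $z_R$, and $\delta_R$ is its distance to the nearest other nucleus. A sum over $R\in A$ runs over the nuclei located in $A$. The hypothesis on the disorder concerns
\[
\boxed{X_1(\omega):=\sum_{R\in W}\frac1{\delta_R}.}
\]

\subsection{The free energy of the electrons}
For a bounded set $A$, the Hamiltonian of $N$ electrons and of the nuclei in $A$ is
\[
H_{A,N}=\sum_{i=1}^N\Big(-\Delta_{x_i}-\sum_{R\in A}\frac{z_R}{|x_i-R|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|}+\frac12\sum_{\substack{R,R'\in A\\R\neq R'}}\frac{z_Rz_{R'}}{|R-R'|}.
\]
If $D$ is bounded and open, we realize $H_{D,N}$ on $\bigwedge^NL^2(D)$ with Dirichlet boundary conditions. The grand canonical free energy at temperature $T>0$ and chemical potential $\mu\in\R$ is
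\[
\boxed{\cF_{T,\mu}(\omega,D):=-T\log\sum_{N\geq0}\tr e^{-(H_{D,N}-\mu N)/T}.}
\]
At $T=0$ it is $\inf_N\big(\inf\sigma(H_{D,N})-\mu N\big)$.

\subsection{The thermodynamic limit}

\begin{definition}[Regular domains~\cite{HLS2,BL}]
For $a,\eps>0$, a bounded open set $D$ belongs to $\cR_{a,\eps}$ if it has the following two properties.

\noindent$\bullet$ \emph{(Fisher regularity)} $\big|\{x:\dist(x,\partial D)\leq t|D|^{1/3}\}\big|\leq at|D|$ for $0\leq t<1/a$.

\noindent$\bullet$ \emph{(Cone property)} For $A=D$ and for $A=\R^3\setminus D$, each $x\in A$ is the apex of a cone $\{y:(x-y)\cdot v>(1-\eps^2)|x-y|,\ |x-y|<\eps\}\subset A$, with $|v|=1$.
\end{definition}

\begin{theorem}[Thermodynamic limit]\label{thm:main}
Suppose that $X_1\in L^p(\Omega)$ for some $2\leq p\leq\infty$. For every $T\geq0$ and $\mu\in\R$ there is a deterministic number $f(T,\mu)$ with the following property. Let $a,\eps,c>0$, and let $(D_n)\subset\cR_{a,\eps}$ satisfy $|D_n|\to\infty$ and $\diam D_n\leq c|D_n|^{1/3}$. Then
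\begin{equation}\label{eq:Lq}
\lim_{n\to\infty}\bE\left|\frac{\cF_{T,\mu}(\cdot,D_n)}{|D_n|}-f(T,\mu)\right|^q=0
\end{equation}
for every finite $q$ with $1\leq q\leq p/2$. In particular, a subsequence converges almost surely. If moreover $D_n\subset B(0,c|D_n|^{1/3})$, the whole sequence converges almost surely.
\end{theorem}

The main theorem of~\cite{BL} is~\eqref{eq:Lq} for $q=1$ and for $1\leq q<p/2$. The last assertion is the conjecture made there. The proof gives a formula for $f$, from which another result of~\cite{BL} can be read off.

\begin{corollary}[Dependence on $T$ and $\mu$]\label{cor:mu}
The function $T\mapsto f(T,0)$ is concave, and $f(T,\mu)=f(T,0)-\mu Z_{\rm av}$ with $Z_{\rm av}=|W|^{-1}\,\bE\sum_{R\in W}z_R$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The argument has three parts.

\smallskip
\noindent$(i)$ We separate the Coulomb energy of the mean charge from the rest of the free energy, which is subadditive (Step~1). We also construct simple states for individual nuclei (Step~2).

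\smallskip
\noindent$(ii)$ Confining the mean field gives a subadditive \emph{insulated free energy} $\cI$. It has a thermodynamic limit $f$, and it bounds $\cF$ from above (Step~3).

\smallskip
\noindent$(iii)$ Any state in $D$ can be screened by a layer around $D$ (Step~4). Hence $\cI$ of a slightly larger set bounds $\cF(D)$ from below (Step~5), and the theorem follows (Step~6).

\smallskip
We drop $T$, $\mu$ and usually $\omega$ from the notation. Constants $C$ may depend on $T,\mu,a,\eps,c$, on $\ccL$ and on the law of $\cK$, but not on $\omega$, on the domain, or on the parameter $\eta$ of Step~5. Every bounded set is covered by finitely many translates of $W$, so the hypothesis on $X_1$ does not depend on the choice of $W$. We take $W=\{\sum s_ie_i:0\leq s_i<1\}$, where $(e_i)$ is a basis of $\ccL$. A \emph{box} is a set $jW+k$ with $j\geq1$ an integer and $k\in\ccL$.

\subsection*{Step 1. The energy of the mean charge}
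We attach to each nucleus an open ball and a probability density,
\[
B_R=B(R,r_R),\qquad r_R=\tfrac12\min(1,\delta_R),\qquad \varphi_R=\one_{B_R}/|B_R|.
\]
These balls are disjoint. For a bounded Borel set $A$, let
\[
\nu_A=\sum_{R\in A}z_R\varphi_R,\qquad Y(A)=\sum_{R\in A}r_R^{-2}.
\]
If $W$ contains at least two nuclei, each of them has $\delta_R\leq\diam W$. The number $X_0$ of nuclei in $W$ is thus at most $1+X_1\diam W$, and
\begin{equation}\label{eq:Y}
Y(W)\leq4(X_0+X_1)^2\in L^{p/2}(\Omega).
\end{equation}

By a \emph{state} we mean a finite mixture $\Gamma=\sum_ip_i|\Psi_i\rangle\langle\Psi_i|$ with $p_i>0$ and $\sum p_i=1$. Here the $\Psi_i\in H^1(\R^{3N_i})$ are antisymmetric, have bounded support, and are orthonormal in Fock space. We write $\rho_\Gamma$ for the density, $K(\Gamma)$ for the kinetic energy, $J(\Gamma)$ for the electronic repulsion, and $S(\Gamma)=-\sum p_i\log p_i$. The state \emph{lives in} $U$ if $\rho_\Gamma=0$ a.e.\ outside $U$. Let
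\[
\cE_A(\Gamma)=\sum_ip_i\big\langle\Psi_i,(H_{A,N_i}-\mu N_i)\Psi_i\big\rangle-TS(\Gamma).
\]
By the Gibbs principle and truncation of the Gibbs state, $\cF(D)$ is the infimum of $\cE_D$ over the states with $\Psi_i\in H^1_0(D^{N_i})$. We call these \emph{admissible}. They include all states living in a compact subset of $D$.

If $\Gamma$ and $\Gamma'$ live in disjoint sets, their product $\Gamma\wedge\Gamma'$ is the mixture of the normalized functions $\Psi_i\wedge\Psi'_j$ with weights $p_ip'_j$. Under this product $\rho_\Gamma$, $K$ and $S$ are additive, and there is no exchange term:
\begin{equation}\label{eq:J}
J(\Gamma\wedge\Gamma')=J(\Gamma)+J(\Gamma')+\iint\frac{\rho_\Gamma(x)\rho_{\Gamma'}(y)}{|x-y|}\,dx\,dy.
\end{equation}

With the Coulomb norm $\|g\|^2=\iint g(x)g(y)|x-y|^{-1}dx\,dy$, define $\cG_A$ by
\begin{equation}\label{eq:split}
\boxed{\cE_A(\Gamma)=\cG_A(\Gamma)+\tfrac12\|\nu_A-\rho_\Gamma\|^2.}
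\end{equation}
By Newton's theorem the smeared nuclei repel each other like point charges, so
\begin{multline}\label{eq:G}
\cG_A(\Gamma)=K(\Gamma)-\mu\int\rho_\Gamma-TS(\Gamma)+\Big(J(\Gamma)-\tfrac12\|\rho_\Gamma\|^2\Big)\\
-\int w_A\,\rho_\Gamma-\frac35\sum_{R\in A}\frac{z_R^2}{r_R},
\end{multline}
where $w_A=\sum_{R\in A}z_R\big(|\cdot-R|^{-1}-\varphi_R*|\cdot|^{-1}\big)$. The same theorem gives
\[
0\leq w_A\leq\overline Z\sum_{R\in A}\one_{B_R}\,|\cdot-R|^{-1}.
\]

\begin{lemma}[Subadditivity and stability of $\cG$]\label{lem:G}
If $A\cap A'=\emptyset$, and $\Gamma,\Gamma'$ live in disjoint sets, then
\begin{equation}\label{eq:Gsub}
\cG_{A\cup A'}(\Gamma\wedge\Gamma')\leq\cG_A(\Gamma)+\cG_{A'}(\Gamma').
\end{equation}
If $\Gamma$ lives in a ball of radius $L$, then
\begin{equation}\label{eq:Glow}
\cG_A(\Gamma)\geq-C\big(L^3+Y(A)\big).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:J}, all terms in~\eqref{eq:G} are additive, except the one containing $w$. Its cross terms are nonpositive, which proves~\eqref{eq:Gsub}.

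For a normalized antisymmetric $\Psi$ with density $\rho$, the Lieb--Thirring~\cite{LT} and Lieb--Oxford~\cite{LO} inequalities state that
\[
K(\Psi)\geq c_0\int\rho^{5/3},\qquad J(\Psi)\geq\tfrac12\|\rho\|^2-1.68\int\rho^{4/3},
\]
with a universal $c_0>0$. Young's inequality gives
\[
\tfrac12c_0\,\rho^{5/3}-1.68\,\rho^{4/3}-w_A\rho\geq-C\rho-Cw_A^{5/2},
\]
and $\int w_A^{5/2}\leq CY(A)$ because the balls $B_R$ are disjoint. We apply this to each $\Psi_i$, average, and use the convexity of $\|\cdot\|^2$. For some constant $\lambda$ we obtain
\begin{equation}\label{eq:free}
\cG_A(\Gamma)\geq\tfrac12K(\Gamma)-\lambda\int\rho_\Gamma-TS(\Gamma)-CY(A).
\end{equation}
The first three terms are bounded below by the free energy of an ideal Fermi gas in a Dirichlet cube of side $3L$. Comparing the sum over eigenvalues with an integral, this is at least $-CL^3\Pi(\lambda)$, where
\[
\Pi(\lambda)=\int_{\R^3}T\log\big(1+e^{(\lambda-|\xi|^2)/T}\big)\,d\xi<\infty.
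\]
At $T=0$ the integrand is $(\lambda-|\xi|^2)_+$.
\end{proof}

\subsection*{Step 2. Confined fields, atoms and ions}
For a Borel set $U$ and a compactly supported $g\in L^{6/5}(\R^3)$, define $\|g\|_U\in[0,\infty]$ by
\begin{equation}\label{eq:norm}
\|g\|_U^2=\sup_{V\in C^\infty_c(\R^3)}\left\{2\int_{\R^3}gV-\frac1{4\pi}\int_U|\nabla V|^2\right\}.
\end{equation}
One should think of $\frac12\|g\|_U^2$ as the least energy of an electric field with source $g$ that vanishes outside $U$. Equivalently, $\|g\|_U$ is the best constant in
\[
\Big|\int gV\Big|\leq\|g\|_U\Big(\frac1{4\pi}\int_U|\nabla V|^2\Big)^{1/2},
\]
so it satisfies the triangle inequality. It decreases when $U$ grows, and $\|g\|_{\R^3}=\|g\|$. Directly from~\eqref{eq:norm},
\begin{equation}\label{eq:normsub}
\|g+g'\|^2_{U\cup U'}\leq\|g\|_U^2+\|g'\|^2_{U'}\qquad\text{if }U\cap U'=\emptyset.
\end{equation}
If $U$ is a ball or a box, Poincar\'e's inequality gives
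\begin{equation}\label{eq:poincare}
\|g\|_U^2\leq C(\diam U)^2\int g^2\qquad\text{if $g=0$ outside $U$ and }\int g=0.
\end{equation}

To avoid cutting through a smeared nucleus, we deform sets slightly:
\[
\widehat A=(A\setminus\cB)\cup\bigcup_{R\in A}B_R,\qquad\text{where }\cB=\bigcup_{R\in\R^3}B_R.
\]
The map $A\mapsto\widehat A$ preserves unions and disjointness. It only adds or removes points within distance $1/2$ of $\partial A$.

The next lemma gives each nucleus its own electrons, leaving a prescribed mean charge $t_R$ of either sign.

\begin{lemma}[Atoms and ions]\label{lem:atoms}
Let $A$ be a bounded Borel set, $O$ an open set and $\theta>0$. Assume that $B_R\cap O$ contains a ball of radius $\theta r_R$ for each nucleus $R\in A$. Given numbers $t_R$ with $|t_R|\leq\underline Z$, there is a state $\Gamma$ living in a compact subset of $O\cap\widehat A$ such that
\[
\cG_A(\Gamma)\leq C_\theta Y(A),\qquad\Big\|\nu_A-\rho_\Gamma-\sum_{R\in A}t_R\varphi_R\Big\|^2_{\widehat A}\leq C_\theta Y(A).
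\]
\end{lemma}

\begin{proof}
Fix an integer $M\geq2\overline Z$ and a normalized antisymmetric function in $C_c^\infty(B(0,1)^M)$. Let $\Psi_R$ be its normalized copy in the given ball of radius $\theta r_R$. Let $\Gamma_R$ equal $\Psi_R$ with probability $(z_R-t_R)/M\in[0,1]$, and the vacuum otherwise. By~\eqref{eq:G} and scaling,
\[
\cG_{\{R\}}(\Gamma_R)\leq K(\Psi_R)+J(\Psi_R)+|\mu|M\leq C_\theta r_R^{-2}.
\]
The function $g_R=(z_R-t_R)\varphi_R-\rho_{\Gamma_R}$ has integral zero, vanishes outside $B_R$, and is bounded by $C_\theta r_R^{-3}$. Hence $\|g_R\|_{B_R}^2\leq C_\theta r_R^{-1}$ by~\eqref{eq:poincare}. Take for $\Gamma$ the product of the $\Gamma_R$, and use~\eqref{eq:Gsub} and~\eqref{eq:normsub}.
\end{proof}

The cones in the definition of $\cR_{a,\eps}$ are open. Thus for $D\in\cR_{a,\eps}$ the lemma applies, with $\theta$ depending only on $\eps$, when $A\subset O=D$. It also applies when $A\cap D=\emptyset$ and $O=\R^3\setminus\overline D$.

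\subsection*{Step 3. The insulated free energy}
For a bounded Borel set $A$, we define
\begin{equation}\label{eq:I}
\boxed{\cI(\omega,A):=\inf_{\Gamma\text{ lives in }\widehat A}\Big\{\cG_A(\Gamma)+\tfrac12\|\nu_A-\rho_\Gamma\|^2_{\widehat A}\Big\}.}
\end{equation}
This is a random variable. Indeed, states are parametrized by a countable union of Polish spaces. The constraint and the functional are jointly measurable in $(\omega,\Gamma)$, since countably many $V$ suffice in~\eqref{eq:norm}. The measurable projection theorem then applies.

Clearly $\cI(\tau_k\omega,A)=\cI(\omega,A+k)$. Taking products of states, \eqref{eq:Gsub} and~\eqref{eq:normsub} give
\begin{equation}\label{eq:Isub}
\cI(A\cup A')\leq\cI(A)+\cI(A')\qquad\text{if }A\cap A'=\emptyset.
\end{equation}
By~\eqref{eq:Glow}, and by Lemma~\ref{lem:atoms} with $O=\R^3$ and $t_R=0$,
\begin{equation}\label{eq:Ibounds}
-C\big((1+\diam A)^3+Y(A)\big)\leq\cI(A)\leq CY(A).
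\end{equation}

\begin{lemma}[Upper bound]\label{lem:upper}
Let $D\in\cR_{a,\eps}$, and let $P\subset D$ be a Borel set at distance at least $1$ from $\R^3\setminus D$. Then $\cF(D)\leq\cI(P)+CY(D\setminus P)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ live in $\widehat P$. Let $\Gamma'$ be given by Lemma~\ref{lem:atoms} for $A=D\setminus P$, $O=D$ and $t_R=0$. Then $\Gamma\wedge\Gamma'$ lives in a compact subset of $D$. By~\eqref{eq:split}, \eqref{eq:Gsub} and~\eqref{eq:normsub},
\[
\cF(D)\leq\cG_P(\Gamma)+\cG_A(\Gamma')+\tfrac12\|\nu_P-\rho_\Gamma\|^2_{\widehat P}+\tfrac12\|\nu_A-\rho_{\Gamma'}\|^2_{\widehat A}.
\]
The two terms involving $\Gamma'$ are at most $CY(A)$. Now minimize over $\Gamma$.
\end{proof}

The case $P=\emptyset$, together with~\eqref{eq:Glow}, shows that
\begin{equation}\label{eq:crude}
-C\big((\diam D)^3+Y(D)\big)\leq\cF(D)\leq CY(D).
\end{equation}

The limit of $\cI$ is provided by the following standard result.

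\begin{theorem}[Subadditive ergodic theorem~\cite{AK,LM}]\label{thm:ergodic}
Let $\Phi(\cdot,A)\in L^1(\Omega)$ be defined for bounded Borel sets $A$. Assume that $\Phi$ is subadditive on disjoint sets, that $\Phi(\tau_k\omega,A)=\Phi(\omega,A+k)$, and that one integrable function dominates all $|\Phi(\cdot,A)|$ with $A\subset W$. If $s:=\inf_{m\geq1}\bE\,\Phi(mW)/|mW|$ is finite, then for every box $Q$
\[
\Phi(mQ)/|mQ|\longrightarrow s\qquad\text{as the integer }m\to\infty,
\]
in $L^1(\Omega)$ and almost surely.
\end{theorem}

The almost-sure part is due to Akcoglu and Krengel~\cite{AK}; see~\cite[Theorem~4.1]{LM} for sets which need not contain the origin. Only the $L^1$ part is needed for~\eqref{eq:Lq}, and we recall its proof.

\begin{proof}[Proof of the $L^1$ convergence]
By stationarity we may take $Q=W$. Fix an integer $j\geq1$. For each coset of $j\ccL$ in $\ccL$, partition $mW$ into the boxes $jW+k\subset mW$ with $k$ in that coset, and cells $W+k$ near the boundary. Averaging over the $j^3$ cosets gives
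\[
\Phi(\omega,mW)\leq j^{-3}\sum_{k:\ jW+k\subset mW}\Phi(\tau_k\omega,jW)+\sum_{k\in\partial_m}|\Phi(\tau_k\omega,W)|,
\]
for a set $\partial_m\subset\ccL$ with at most $Cjm^2$ elements. After division by $|mW|$, the right side tends to $\bE\,\Phi(jW)/|jW|$ in $L^1$, by the mean ergodic theorem. Since $j$ is arbitrary, the positive part of $\Phi(mW)/|mW|-s$ tends to $0$ in $L^1$. This variable has nonnegative mean, so its negative part tends to $0$ as well.
\end{proof}

By~\eqref{eq:Y}, \eqref{eq:Isub} and~\eqref{eq:Ibounds}, the theorem applies to $\cI(A)$. It also applies to the additive functions $Y(A)$ and $|\cB\cap A|$. We call the three limits
\begin{equation}\label{eq:f}
f:=\inf_{m\geq1}\frac{\bE\,\cI(mW)}{|mW|},\qquad y:=\frac{\bE\,Y(W)}{|W|},\qquad\kappa:=\frac{\bE\,|\cB\cap W|}{|W|}.
\end{equation}
They do not depend on $a,\eps,c$. Since $\cK$ is nonempty and stationary, $\kappa>0$.

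\subsection*{Step 4. Screening}
The following lemma is pure electrostatics. The function $\sigma$ is the charge induced on a grounded conductor at distance $2\ell$ from $\Sigma$, smeared over a length $\ell$.

\begin{lemma}[Screening lowers the energy]\label{lem:screen}
Let $g\in L^{6/5}(\R^3)$ vanish outside a compact set $\Sigma$, let $d=\dist(\cdot,\Sigma)$, and let $\ell>0$. There is a smooth function $\sigma$ supported in $\{\ell\leq d\leq3\ell\}$ such that
\[
\|g+\sigma\|_{\{d\leq3\ell\}}\leq\|g\|,\qquad\|\sigma\|_{L^\infty}\leq C\ell^{-5/2}\|g\|.
\]
\end{lemma}

\begin{proof}
We work in $\dot H^1=\{v\in L^6:\nabla v\in L^2\}$, with scalar product $(v,v')=\int\nabla v\cdot\nabla v'$. The potential $V=g*|\cdot|^{-1}$ satisfies $(V,v)=4\pi\int gv$ for all $v\in\dot H^1$, and $(V,V)=4\pi\|g\|^2$. Let $h$ be the projection of $V$ on the orthogonal complement of $H^1_0(\{d<2\ell\})$. Then $h$ is harmonic in $\{d<2\ell\}$, and $h=V$ a.e.\ outside this set.

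Fix a radial probability density $\chi\in C_c^\infty(B(0,1))$, and put
\[
\chi_\ell=\ell^{-3}\chi(\cdot/\ell),\qquad\tilde h=h*\chi_\ell,\qquad u=V-\tilde h,\qquad\sigma=\frac1{4\pi}\Delta\tilde h.
\]
Then $-\Delta u=4\pi(g+\sigma)$. By the mean value property, $\tilde h=h$ in $\{d<\ell\}$ and $\tilde h=V$ in $\{d>3\ell\}$. So $\sigma$ vanishes in both regions, and $u$ vanishes in the second. Moreover,
\[
4\pi\|\sigma\|_{L^\infty}\leq\|\nabla h\|_{L^2}\|\nabla\chi_\ell\|_{L^2}\leq C\ell^{-5/2}\|g\|.
\]
Since $\tilde h=h$ on $\Sigma$, we have $(V,\tilde h)=(V,h)=(h,h)$. Convolution with $\chi_\ell$ is a contraction, so $(\tilde h,\tilde h)\leq(h,h)$. Therefore
\[
(u,u)\leq(V,V)-(h,h)\leq4\pi\|g\|^2.
\]
Finally, $4\pi\int(g+\sigma)v=\int_{\{d\leq3\ell\}}\nabla u\cdot\nabla v$ for every $v\in C_c^\infty$. The Cauchy--Schwarz inequality gives the bound on $\|g+\sigma\|_{\{d\leq3\ell\}}$.
\end{proof}

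\subsection*{Step 5. Comparison of the two free energies}
For $0<\eta<1$, fix a box $\Lambda_\eta$ containing $B(0,2(c+1)\eta^{-3})$, with $|\Lambda_\eta|\leq C\eta^{-9}$. Given an integer $m\geq1$, the box $\Lambda=m\Lambda_\eta$ is a disjoint union of \emph{blocks} $m(W+k)$, $k\in\ccL$. Their number does not depend on $m$. Let $\Omega_{\eta,m}$ be the event that
\begin{equation}\label{eq:good}
\big|\cI(Q)-f|Q|\big|\leq\eta|Q|,\qquad Y(Q)\leq(y+1)|Q|,\qquad|\cB\cap Q|\geq\tfrac12\kappa|Q|
\end{equation}
for $Q=\Lambda$ and for each block $Q$. For fixed $\eta$, the $L^1$ part of Theorem~\ref{thm:ergodic} gives $\bP(\Omega_{\eta,m})\to1$ as $m\to\infty$. The almost-sure part shows that almost every $\omega$ lies in $\Omega_{\eta,m}$ for all large $m$. The next statement is deterministic.

\begin{proposition}\label{prop:comp}
For every small enough $\eta$ there is $L_0(\eta)$ with the following property. Let $D\in\cR_{a,\eps}$ satisfy $L:=|D|^{1/3}\geq L_0(\eta)$ and $D\subset B(0,cL)$, and let $m=\lfloor\eta^3L\rfloor$. Then
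\[
\big|\cF(\omega,D)-f|D|\big|\leq C\sqrt\eta\,|D|\qquad\text{for all }\omega\in\Omega_{\eta,m}.
\]
\end{proposition}

\begin{proof}
Put $\ell=\eta L$. We take $\eta$ so small that $6\eta<\min(1,1/a)$ and that blocks have diameter at most $\ell/2$. For large $L$ we have $\ell\geq1$, $\Lambda\supset B(0,(c+1)L)$ and $|\Lambda|\leq CL^3$.

\medskip
\noindent\textit{$(i)$ Inner and outer approximations.}
Let $P^-$ be the union of the blocks at distance at least $1$ from $\R^3\setminus D$. Let $P^+$ be the union of the blocks at distance at most $5\ell$ from $D$. Then $P^-\subset D\subset P^+$, and $\widehat{P^+}$ contains $\{\dist(\cdot,D)\leq4\ell\}$. The set $P^+\setminus P^-$ is a union of blocks within distance $6\ell$ of $\partial D$. Fisher regularity and~\eqref{eq:good} give
\begin{equation}\label{eq:layer}
|P^+\setminus P^-|+Y(P^+\setminus P^-)\leq C\eta L^3.
\end{equation}
By Lemma~\ref{lem:upper}, \eqref{eq:Isub} and~\eqref{eq:good},
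\[
\cF(D)\leq\cI(P^-)+C\eta L^3\leq f|D|+C\eta L^3.
\]
In the other direction, summing over the blocks $Q\subset\Lambda\setminus P^+$,
\[
\cI(P^+)\geq\cI(\Lambda)-\sum_Q\cI(Q)\geq f|P^+|-2\eta|\Lambda|\geq f|D|-C\eta L^3.
\]
It remains to prove that
\begin{equation}\label{eq:key}
\cI(P^+)\leq\cF(D)+C\sqrt\eta\,L^3.
\end{equation}

\medskip
\noindent\textit{$(ii)$ The screening charge.}
Choose an admissible state $\Gamma$ with $\cE_D(\Gamma)\leq\cF(D)+1$, and let $g=\nu_D-\rho_\Gamma$. Since $Y(D)\leq Y(\Lambda)\leq CL^3$, the bounds~\eqref{eq:Glow} and~\eqref{eq:crude} yield
\[
\tfrac12\|g\|^2=\cE_D(\Gamma)-\cG_D(\Gamma)\leq CL^3.
\]
Lemma~\ref{lem:screen} with $\Sigma=\{\dist(\cdot,D)\leq1/2\}$ provides $\sigma$ such that
\begin{equation}\label{eq:sigma}
\|g+\sigma\|_{\widehat{P^+}}\leq\|g\|,\qquad\|\sigma\|_{L^\infty}\leq C\eta^{-5/2}L^{-1}.
\end{equation}
Each block $Q$ meeting the support of $\sigma$ lies in $\{\ell/2\leq\dist(\cdot,D)\leq4\ell\}$. It is thus contained in $\widehat{P^+}$ and in $A:=P^+\setminus D$.

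\medskip
\noindent\textit{$(iii)$ Moving this charge onto the nuclei.}
For such a block $Q$, let $\cB_Q$ be the union of the balls $B_R$ contained in $Q$. These balls have diameter at most $1$, so for large $L$
\[
|\cB_Q|\geq|\cB\cap Q|-Cm^2\geq\tfrac13\kappa|Q|.
\]
The number $\lambda_Q=|\cB_Q|^{-1}\int_Q\sigma$ therefore satisfies $|\lambda_Q|\leq C\|\sigma\|_{L^\infty}$. We set $t_R=\lambda_Q|B_R|$ if $B_R$ is contained in one of these blocks $Q$, and $t_R=0$ for the other nuclei in $A$. By~\eqref{eq:sigma}, $|t_R|\leq\underline Z$ for large $L$. The error made in replacing $\sigma$ is
\[
e:=\sum_{R\in A}t_R\varphi_R-\sigma=\sum_Q\big(\lambda_Q\one_{\cB_Q}-\sigma\one_Q\big).
\]
Each term of the last sum has integral zero and vanishes outside its block. Hence, by~\eqref{eq:normsub} and~\eqref{eq:poincare},
\begin{equation}\label{eq:e}
\|e\|^2_{\widehat{P^+}}\leq Cm^2\,\|\sigma\|_{L^\infty}^2\,|\Lambda|\leq C(\eta^3L)^2\,\eta^{-5}L^{-2}\,L^3=C\eta L^3.
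\end{equation}

\medskip
\noindent\textit{$(iv)$ The trial state.}
Let $\Gamma'$ be given by Lemma~\ref{lem:atoms} for this set $A$, these numbers $t_R$, and $O=\R^3\setminus\overline D$. The product $\Gamma\wedge\Gamma'$ lives in $\widehat{P^+}$, and its mean charge is
\[
\nu_{P^+}-\rho_{\Gamma\wedge\Gamma'}=(g+\sigma)+e+\Big(\nu_A-\rho_{\Gamma'}-\sum_{R\in A}t_R\varphi_R\Big).
\]
We have $Y(A)\leq C\eta L^3$ by~\eqref{eq:layer}. By~\eqref{eq:sigma}, \eqref{eq:e} and Lemma~\ref{lem:atoms}, the norm $\|\cdot\|_{\widehat{P^+}}$ of this charge is at most $\|g\|+C(\eta L^3)^{1/2}$. Using~\eqref{eq:Gsub} and $\|g\|^2\leq CL^3$, we conclude that
\[
\cI(P^+)\leq\cG_D(\Gamma)+C\eta L^3+\tfrac12\big(\|g\|+C(\eta L^3)^{1/2}\big)^2\leq\cE_D(\Gamma)+C\sqrt\eta\,L^3.
\]
This proves~\eqref{eq:key} for large $L$.
\end{proof}

\subsection*{Step 6. Convergence in $L^q(\Omega)$ and almost surely}
Suppose first that $D_n\subset B(0,c|D_n|^{1/3})$. Proposition~\ref{prop:comp} and the two properties of $\Omega_{\eta,m}$, applied along a sequence $\eta\to0$, show that $\cF(D_n)/|D_n|\to f$ in probability and almost surely.

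Let $q\in[1,p/2]$ be finite, and choose boxes $\Lambda_n\supset D_n$ with $|\Lambda_n|\leq C|D_n|$. By~\eqref{eq:crude} and Jensen's inequality,
\[
\left|\frac{\cF(\omega,D_n)}{|D_n|}\right|^q\leq C_q+\frac{C_q}{\#(\ccL\cap\Lambda_n)}\sum_{k\in\ccL\cap\Lambda_n}Y(\tau_k\omega,W)^q.
\]
By~\eqref{eq:Y}, the right side involves an average of identically distributed integrable variables. It is therefore uniformly integrable in $n$, and convergence in probability implies~\eqref{eq:Lq}.

For a general sequence, we translate each $D_n$ by a vector of $\ccL$ into the ball $B(0,(c+1)|D_n|^{1/3})$, which is possible for large $n$. This does not change the law of $\cF(\cdot,D_n)$, so~\eqref{eq:Lq} holds again. Theorem~\ref{thm:main} is proved.\qed

\section{Proof of Corollary~\ref{cor:mu}}

In~\eqref{eq:norm}, take $V$ equal to a large constant on a ball containing $U$ and the support of $g$. This shows that, for bounded $U$, the norm $\|g\|_U$ is infinite unless $\int g=0$. Only states with $\int\rho_\Gamma=\sum_{R\in A}z_R$ thus contribute to~\eqref{eq:I}, and the dependence of $\cI(A)$ on $\mu$ is the additive term $-\mu\sum_{R\in A}z_R$. Moreover, $\cI(A)$ is an infimum of affine functions of $T$. Both claims now follow from~\eqref{eq:f}.\qed

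\medskip
We close with two comments on the hypotheses.

\begin{remark}[The moment condition]
The assumption on $X_1$ was used only through~\eqref{eq:Y}. For $1\leq q<\infty$, convergence in $L^q(\Omega)$ therefore holds as soon as $\sum_{R\in W}\max(1,\delta_R^{-2})\in L^q(\Omega)$.
\end{remark}

\begin{remark}[No nuclei]
As in~\cite{BL}, the nuclei were indexed by $\N$. If one also allows $\cK=\emptyset$, which by ergodicity has probability $0$ or $1$, the theorem holds in that case with $f=0$. Indeed, the vacuum gives $\cF(D)\leq0$. For $b>0$ and $\Gamma$ living in $D$,
\[
\tfrac12\|\rho_\Gamma\|^2\geq\frac{(\int\rho_\Gamma)^2}{2\diam D}\geq b\int\rho_\Gamma-\tfrac12b^2\diam D.
\]
With~\eqref{eq:free}, this yields $\liminf\cF(D_n)/|D_n|\geq-C\,\Pi(\lambda-b)$, and the right side tends to $0$ as $b\to\infty$.
\end{remark}

\end{document}
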